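\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\s}{\vspace{0.2cm}}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemm}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{rema}{\bf Remark}

\begin{document}

\title[Simple factors of Jacobians with large automorphism groups]{Simple factors of the Jacobians of compact Riemann surfaces with large automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Riemann surfaces, Group actions, Jacobian varieties, Complex multiplication}
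\subjclass[2020]{14H37, 14H40, 14H30, 14K22, 11G10}

\begin{abstract}
Let $q=g-1\geqslant 7$ be prime. Izquierdo and Reyes-Carocca classified the compact Riemann surfaces of genus $g$ with a group of $5q$ or $6q$ automorphisms, and split their Jacobians into an abelian surface and a power of a smaller Jacobian $A$. We prove that $A$ is simple, and that its endomorphism ring is the ring of integers of a real subfield of the $q$-th cyclotomic field. This holds for every $q$, for all the surfaces with a group of order $5q$, $8q$ or $12q$, and for all but countably many of those with a group of order $6q$. We also prove that no Riemann surface of genus $q+1$ with an automorphism of order $q$ has a Jacobian with complex multiplication. More generally, the degree of an unramified abelian covering whose Jacobian has complex multiplication is bounded in terms of the genus $h\geqslant 2$ of the base.
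\end{abstract}
\maketitle

\section{Introduction and statement of the results}

A group of automorphisms of a compact Riemann surface $S$ splits the Jacobian variety $JS$ up to isogeny. The group does not tell whether the factors are simple, nor what their endomorphisms are. These questions are particularly delicate for quasiplatonic surfaces, which cannot be deformed together with their automorphisms.

Let $q\geqslant 7$ be a prime and let $g=q+1$. We write
$$C_q\rtimes_r C_r=\langle a,c : a^q=c^r=1,\ cac^{-1}=a^m\rangle,$$
where $m$ has order $r$ in $\F_q^\times$. Belolipetsky and Jones \cite{BJ} described three sequences of quasiplatonic surfaces of genus $g$ with an automorphism of order $q$:
\begin{equation}\label{list}
\begin{array}{ccccc}
r & \text{condition} & \text{group} & \text{signature} & \text{number of surfaces}\\ \hline
10 & q\equiv 1 \bmod 5 & C_q\rtimes_{10}C_{10} & (0;2,5,10) & 4\\
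8 & q\equiv 1 \bmod 8 & C_q\rtimes_{8}C_{8} & (0;2,8,8) & 2\\
6 & q\equiv 1 \bmod 3 & (C_q\rtimes_{6}C_{6})\times C_2 & (0;2,6,6) & 2
\end{array}
\end{equation}

Izquierdo and Reyes-Carocca \cite[Theorems 1 and 2]{IR} showed that the surfaces of genus $g$ with a group of order $5q$ are those in the first row. They also showed that the surfaces with a group of order $6q$ exist only for $q\equiv 1 \bmod 3$, and then form a one-dimensional equisymmetric family $\bar{\mathcal F}_g$. The group $C_q\rtimes_6C_6$ acts on its members with signature $(0;2,2,3,3)$, and the family contains the two surfaces in the last row. In all these cases they obtained an isogeny
\begin{equation}\label{old}
JS\sim JT\times A^r,\qquad\text{where } T=S/\langle a\rangle \text{ and } A=J(S/\langle c\rangle).
\end{equation}
Here $T$ has genus two and $A$ has dimension $(q-1)/r$. Together with Jones \cite{IJR}, they extended the classification and the decompositions to groups of every order divisible by $q$. Their results show that, apart from five sporadic surfaces of genera $8$ and $14$, the list \eqref{list} contains every quasiplatonic surface of genus $q+1$ with an automorphism of order $q$.

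Let $K_r$ be the subfield of index $r$ of the $q$-th cyclotomic field. Ellenberg \cite{El} proved that $A$ has real multiplication by $K_r$; see also \cite{Boyer}. For the analogous factor with $r=2$, attached to a \emph{generic} unramified cyclic covering of a hyperelliptic curve, simplicity and the endomorphism algebra were established by Naranjo, Ortega, Pirola and Spelta \cite{NOPS}, extending \cite{NOS}. Their proof is by deformation, so it does not apply to the surfaces \eqref{list}. Carocca, Lange and Rodr\'iguez \cite{CLR} proved simplicity for quotients of other metacyclic coverings by computing CM types. To our knowledge, it has not been decided whether the factor $A$ in \eqref{old} decomposes further.

\s

In this article we settle this question for all the surfaces \eqref{list}, with no restriction on $q$, and we determine all the endomorphisms.

\begin{theo}\label{rigid}
Let $q\geqslant 7$ be prime and let $S$ be any of the surfaces \eqref{list}; for instance, any compact Riemann surface of genus $g=q+1$ with a group of $5(g-1)$ automorphisms. Then:
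\begin{enumerate}
\item $A=J(S/\langle c\rangle)$ is simple, and $\End(A)$ is the ring of integers of $K_r$;
\item the decomposition of $JS$ into simple factors and its endomorphism algebra are
$$\begin{array}{lll}
r=10: & JS\sim JT\times A^{10}, & \End(JS)\otimes\Q\cong \Q(e^{2\pi i/5})\times M_{10}(K_{10}),\\
r=8: & JS\sim E^2\times A^{8}, & \End(JS)\otimes\Q\cong M_2(\Q(\sqrt{-2}))\times M_{8}(K_{8}),\\
r=6: & JS\sim E^2\times A^{6}, & \End(JS)\otimes\Q\cong M_2(\Q(\sqrt{-3}))\times M_{6}(K_{6}),
\end{array}$$
where $E$ is an elliptic curve with complex multiplication by the quadratic field shown.
\end{enumerate}
\end{theo}

We call a member $S$ of $\bar{\mathcal F}_g$ \emph{exceptional} if $\End(J(S/\langle c\rangle))$ is larger than the ring of integers of $K_6$.

\begin{theo}\label{family}
Let $q\equiv 1 \bmod 3$ be prime and let $g=q+1$. Then:
\begin{enumerate}
\item if $S\in\bar{\mathcal F}_g$ is not exceptional, then $JS\sim E^2\times A^6$, where $E$ is an elliptic curve and $A=J(S/\langle c\rangle)$ is simple;
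\item every exceptional member is defined over a number field, and for each $d$ only finitely many of them can be defined over number fields of degree at most $d$.
\end{enumerate}
\end{theo}

One step towards Theorem \ref{rigid} is to exclude complex multiplication. Wolfart \cite{Wo} studied which quasiplatonic surfaces have Jacobians with complex multiplication. Coleman \cite{Co} conjectured that such Jacobians are finite in number in each large genus; a proof for $g\geqslant 1000$ has been announced in \cite{Chen}. We show that for unramified cyclic coverings of large degree there are none at all, whatever the base curve.

\begin{theo}\label{cm}
Let $S\to T$ be an unramified cyclic covering of degree $n$ of a compact Riemann surface of genus $h\geqslant 2$, and let $M=\operatorname{lcm}(1,2,\ldots,2h-2)$. If $JS$ has complex multiplication, then there is a positive integer $e\leqslant 2^{h-1}$ such that
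$$u^{eM}\equiv\pm1 \bmod n\qquad\text{for every } u \text{ coprime to } n.$$
In particular, if $h=2$ then $n$ divides $240$. For each $h\geqslant 2$, the unramified abelian coverings of surfaces of genus $h$ whose Jacobians have complex multiplication have bounded degree.
\end{theo}

\begin{rema}\mbox{}
\begin{enumerate}
\item Exceptional members can occur. The three Hurwitz curves of genus $14$ lie in $\bar{\mathcal F}_{14}$ by \cite[Remark 1]{IR}, and their Jacobians are isogenous to powers of elliptic curves \cite{Pa}.
\item We do not determine the exceptional members. For $g>14$, their finiteness is an instance of the Zilber--Pink conjecture, and we do not prove it.
\item Theorem \ref{rigid} is proved by reduction modulo $q$. At some places above $q$ the covering $S\to T$ stays unramified, and at others it becomes inseparable. We compare the two, with the help of a place above $2$ or $3$ when $r\neq 10$. The comparison shows that an extra endomorphism of $A$ would produce an extra automorphism of $S$.
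\end{enumerate}
\end{rema}

The following consequence of Theorem \ref{cm} has no exceptions. It covers every member of $\bar{\mathcal F}_g$, and indeed every surface of genus $g=q+1$ with a group of order $\lambda(g-1)$ for some integer $\lambda\geqslant 1$.

\begin{coro}\label{nocm}
Let $q\geqslant 7$ be prime. If a compact Riemann surface $S$ of genus $q+1$ has an automorphism of order $q$, then $JS$ does not have complex multiplication.
\end{coro}

Section \ref{preli} collects the tools. Theorems \ref{rigid} and \ref{family} are proved in Sections \ref{proofrigid} and \ref{prooffamily}. Theorem \ref{cm} and Corollary \ref{nocm} are proved in Section \ref{proofcm}, which does not depend on those two sections.

\section{Preliminaries}\label{preli}

\subsection{Endomorphisms and complex multiplication}\label{endo}
For an abelian variety $J$ we write $\End^0(J)=\End(J)\otimes\Q$. Endomorphisms are always taken over an algebraically closed field. The Rosati involution of a polarization is denoted by $\dagger$. It is positive, so every $\dagger$-stable subalgebra of $\End^0(J)$ is semisimple.

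We use Torelli's theorem in its precise form \cite[Theorem 12.1]{MiJ}: every isomorphism between the principally polarized Jacobians of two curves of genus at least two is $\pm f_*$, for some isomorphism $f$ between the curves.

A complex abelian variety $J$ has \emph{complex multiplication} (CM) if $\End^0(J)$ contains a commutative semisimple algebra of dimension $2\dim J$. A product has CM if and only if each factor has CM. The \emph{reflex field} $E^*(J)$ is then generated by the traces, on the tangent space of $J$, of the elements of the centre of $\End^0(J)$. It is a CM field of degree at most $2^{\dim J}$. The reflex field of a product is the compositum of those of the factors.

Fix a CM type $(\mathcal E,\Phi)$ of $J$. The reflex norm $N_\Phi$ maps finite id\`eles of $E^*=E^*(J)$ to finite id\`eles of $\mathcal E$. It commutes with complex conjugation and satisfies
\begin{equation}\label{reflex}
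N_\Phi(s)\,\overline{N_\Phi(s)}=N_{E^*/\Q}(s).
\end{equation}
Let $\chi:\Aut(\CC)\to\hat\Z^\times$ be the cyclotomic character. We normalize the Artin map so that $\chi(\operatorname{art}_\Q(u))=u$ for $u\in\hat\Z^\times$. The \emph{main theorem of complex multiplication} \cite{Mi} is the following statement. If $\tau\in\Aut(\CC/E^*)$ acts on the maximal abelian extension of $E^*$ as $\operatorname{art}_{E^*}(s)$, then there is a quasi-isogeny $\alpha:J\to J^\tau$ with
\begin{equation}\label{main}
\tau(x)=\alpha(N_\Phi(s)x)\qquad\text{for all } x\in \Q\otimes\textstyle\prod_\ell T_\ell J.
\end{equation}

\subsection{Unramified cyclic coverings}\label{cov}
Let $\pi:S\to T$ be an unramified cyclic covering with group $\langle a\rangle$ of order $n$, where $T$ has genus $h\geqslant 2$. Then $JS\sim JT\times P$, where $P=(1-a)JS$ is the Prym variety. By the Lefschetz formula, each $n$-th root of unity other than $1$ is an eigenvalue of $a$ on $H_1(P,\CC)$ of multiplicity $2h-2$. A line bundle whose class is fixed by $a$ descends to $T$, so the fixed points of $a$ in $JS$ form the subvariety $\pi^*JT$.

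For the rest of this subsection, $h=2$ and $n=q\geqslant 7$ is prime. Set $\zeta=e^{2\pi i/q}$. The next lemma is known \cite{El,IR,Ries}.

\begin{lemm}\label{hecke}
Suppose that $\langle a,c\rangle\cong C_q\rtimes_rC_r$ acts on $S$ and that $T/\langle c\rangle$ has genus zero. Let $A=J(S/\langle c\rangle)$. Then $P\sim A^r$, and $\End(A)$ contains the ring of integers of $K_r$.
\end{lemm}

\begin{proof}
The rational group algebra acts on $P$ through $\Q(\zeta)\rtimes\langle c\rangle\cong M_r(K_r)$, in which the idempotent $\frac1r\sum_i c^i$ has rank one. The image of this idempotent in $JS$ is isogenous to $A$, and it lies in $P$ because $T/\langle c\rangle$ has genus zero. Hence $P\sim A^r$.

Let $p:S\to S/\langle c\rangle$ be the projection. Then $p^*p_*a^jp^*=\sum_i a^{jm^i}p^*$. So, for $j\not\equiv0 \bmod q$, the endomorphisms $p_*a^jp^*$ of $A$ are the Gaussian periods $\sum_i\zeta^{jm^i}$. These span the ring of integers of $K_r$.
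\end{proof}

By the Riemann--Hurwitz formula, the condition on $T/\langle c\rangle$ always holds for $r\geqslant 3$.

The hyperelliptic involution of $T$ lifts to an involution $\iota$ of $S$ with $\iota a\iota=a^{-1}$. We set
$$C=S/\langle\iota\rangle,\qquad B=JC,\qquad L=K_2=\Q(\zeta+\zeta^{-1}),\qquad N=\tfrac{q-1}{2},$$
and let $p:S\to C$ be the projection. By Lemma \ref{hecke} with $r=2$, we have $P\sim B^2$ and $C$ has genus $N$. The ring of integers $\OO_L$ acts on $B$, with $\zeta^j+\zeta^{-j}$ acting as $\beta_j=p_*a^jp^*$. The involution $\dagger$ is trivial on $L$. Since $p$ is ramified, $p^*$ identifies $B$ with a subvariety of $P$.

The next proof uses curves in $C\times C$ that were studied by Albano and Pirola \cite{AP}.

\begin{lemm}\label{lift}
Let $k\in\F_q^\times$. If $f\in\Aut(C)$ satisfies $f_*\beta_1f_*^{-1}=\beta_k$, then there is $\tilde f\in\Aut(S)$ with $\tilde fa\tilde f^{-1}=a^k$.
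\end{lemm}

\begin{proof}
For $j\in\F_q^\times$ let $\Gamma_j$ be the image of $(p,pa^j):S\to C\times C$. This map is birational onto $\Gamma_j$, because the involutions $\iota$ and $a^{-j}\iota a^j$ are different. Thus $\Gamma_j$ is an irreducible correspondence of bidegree $(2,2)$ which induces $\beta_j$.

Both $(f\times f)(\Gamma_1)$ and $\Gamma_k$ have bidegree $(2,2)$ and induce $\beta_k$. By the trace formula for correspondences \cite[Section 11.5]{BL}, their intersection number is
$$8-\tr\big(\beta_k^2\mid H_1(C,\Q)\big)=8-2\tr_{L/\Q}(2+\zeta^{2k}+\zeta^{-2k})=12-2q<0.$$
The two curves therefore coincide. Passing to normalizations, we get $\tilde f\in\Aut(S)$ with $p\tilde f=fp$ and $pa^k\tilde f=fpa$. Hence $a^k\tilde fa^{-1}$ equals $\tilde f$ or $\iota\tilde f$; that is, $\tilde fa\tilde f^{-1}$ equals $a^k$ or $\iota a^k$. The latter has order two, so it is excluded.
\end{proof}

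\subsection{Reduction of curves}\label{red}
Let $X$ be a curve of genus at least two over a complete discretely valued field with algebraically closed residue field. Let $I$ be the absolute Galois group of the valued field, and let $\bar X$ be the stable reduction of $X$, attained over a finite extension. We use the following standard facts.

\begin{enumerate}
\item[(R1)] $\Aut(X)$ injects into $\Aut(\bar X)$. The group $I$ acts on $\bar X$ by automorphisms, compatibly with the reduction of points. The Jacobian $JX$ has potentially good reduction if and only if the dual graph of $\bar X$ is a tree \cite{DM}. Abelian varieties with CM have potentially good reduction \cite{ST}.

\item[(R2)] If $X$ contains an affinoid whose reduction is a smooth affine curve of the same genus as $X$, then $\bar X$ is the smooth completion of that curve \cite{BoL}. If $\bar X$ is smooth, reduction identifies $T_\ell JX$ with $T_\ell J\bar X$ for $\ell$ different from the residue characteristic. It also embeds $\End^0(JX)$ in $\End^0(J\bar X)$. This embedding commutes with $\dagger$ and with $I$, which acts on the target by conjugation \cite{ST}.

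\item[(R3)] $\End^0(JX)$ acts on the rational cycle space of the dual graph of $\bar X$, and $\dagger$ is the adjoint for the monodromy pairing. If all nodes have the same thickness, this pairing is a multiple of the standard inner product on edges \cite{SGA}.

\item[(R4)] Let $Y$ be a smooth projective curve over $\bar\F_q$. The map $[D]\mapsto df/f$, where $\operatorname{div}f=qD$, is an injective homomorphism from $JY(\bar\F_q)[q]$ to $H^0(Y,\Omega^1)$; see \cite{Se}. If $Y$ is ordinary, so is every unramified cyclic covering of $Y$ of degree $q$, by the Deuring--Shafarevich formula \cite{Su}.
\end{enumerate}

\s

{\bf Notation.} We write $\omega_t=e^{2\pi i/t}$. For $k\in\F_q^\times$, the automorphism of $L$ induced by $\zeta\mapsto\zeta^k$ is denoted by $\sigma_k$. The only prime of $L$ above $q$ is $\qq=(2-\zeta-\zeta^{-1})$. It is totally ramified, and $\OO_\qq=\OO_L\otimes\Z_q$ is a discrete valuation ring with residue field $\F_q$.

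\section{Proof of Theorem \ref{rigid}}\label{proofrigid}

Let $S$ be one of the surfaces \eqref{list}, and keep the notation of Subsection \ref{cov}. The group in \eqref{list} induces an abelian group $H$ of automorphisms of $T$. By \cite[Section 3]{BJ}, the covering $\pi:S\to T$ is unramified and we may assume that
$$\begin{array}{lll}
r=10: & T:\ y^2=1-x^5, & H=\langle(\omega_5x,-y)\rangle,\\
r=8: & T:\ y^2=x-x^5, & H=\langle(\omega_4x,\omega_8y)\rangle,\\
r=6: & T:\ y^2=1-x^6, & H=\langle(\omega_6x,y),(x,-y)\rangle.
\end{array}$$
The forms $dx/y$ and $x\,dx/y$ and their complex conjugates afford four distinct characters of $H$, each of order $r$. Hence $JT$ has CM. Since $q\equiv1\bmod r$, the group $JT[q]$ is the direct sum of four eigenlines with distinct characters. The subgroup $\eta=\ker\pi^*$ is $H$-stable of order $q$, so it is one of them.

Let $F=\Q(\omega_{120})$ and $\mathcal G=\Gal(\bar\Q/F)$. The prime $q$ is unramified in $F$, and $T$ has good reduction at $q$. The elements of $H$ are defined over $F$, so the four eigenlines are $\mathcal G$-stable.

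Embed $T$ in $JT$ by means of the Weierstrass point $W=(1,0)$. Then $S$ is the preimage of $T$ under the isogeny $J'\to JT$ dual to $JT\to JT/\eta$, and we may take for $\iota$ the restriction of $-1$. In this way $S$, $\iota$, $C$ and $B$ are defined over $F$. The covering group $\langle a\rangle$ is the Cartier dual of $\eta$. The group $\mathcal G$ acts on it through a character $\psi:\mathcal G\to\F_q^\times$, and $\gamma\in\mathcal G$ acts on $L\subset\End^0(B)$ as $\sigma_{\psi(\gamma)}$.

Each zero $O$ of $dx/y$ or of $x\,dx/y$ is $F$-rational, and $30(O-W)=0$ in $JT$. This is clear for Weierstrass points. For the points $(0,\pm1)$ it follows from the divisor of $y\mp1$. When $r=6$, the automorphism $(1/x,\omega_4y/x^3)$ fixes $W$ and takes these two points to the points at infinity. As $q$ is coprime to $30$, the point $O$ has a unique preimage in $J'$ of order coprime to $q$. Therefore
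\begin{equation}\label{point}
\text{the fibre }\pi^{-1}(O)\text{ contains an $F$-rational point.}
\end{equation}

As in the theory of inner twists \cite{Rib}, we sort the endomorphisms of $B$ by their action on $L$. Since $L/\Q$ is Galois, the $L\otimes L$-module $\End^0(B)$ decomposes as
\begin{equation}\label{graded}
\End^0(B)=\bigoplus_{k\in\F_q^\times/\pm1}D_k,\qquad D_k=\{\varphi:\varphi x=\sigma_k(x)\varphi\text{ for all }x\in L\}.
\end{equation}
We have $D_kD_l\subset D_{kl}$ and $D_k^\dagger=D_{1/k}$, and each $D_k$ is $\mathcal G$-stable. Our aim is to show that $D_k=0$ unless $k\in\langle m\rangle$.

\begin{claim}\label{c1}
$D_1=L$. Every nonzero $\varphi\in D_k$ is invertible, and $D_k=L\varphi$.
\end{claim}

The algebra $D_1$ is a semisimple $L$-subalgebra of $\End_L(H_1(B,\Q))\cong M_2(L)$. If $D_1\neq L$, it contains a commutative semisimple algebra of dimension $2$ over $L$. Then $B$ has CM, and so does $JS\sim JT\times B^2$. This contradicts Corollary \ref{nocm}. Now if $\varphi\in D_k$ is nonzero, then $\varphi^\dagger\varphi$ is a nonzero element of $L$, and $D_k\varphi^{-1}\subset D_1$. This proves Claim \ref{c1}.

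\s

{\bf The places above $q$.} Let $R$ be the ring of Witt vectors of $\bar\F_q$, let $F_0$ be its field of fractions, and let $I$ be the absolute Galois group of $F_0$. By a \emph{place} above $q$ we mean an embedding $\bar\Q\to\bar F_0$. It maps $F$ into $F_0$ and gives a homomorphism $I\to\mathcal G$.

Fix a place. Over $R$, the action of $H$ splits the $q$-divisible group of $JT$ into four pieces of height one. Two of them are constant and two are multiplicative. In particular $\bar T$ is ordinary. By duality, an eigenline of $JT[q]$ is constant if and only if the eigenline with the inverse character is multiplicative. By (R4), the two constant lines give two eigenforms of $H$ on $\bar T$ with distinct characters. Up to scalars, these are $dx/y$ and $x\,dx/y$.

We say that the place has \emph{type $1$} if $\eta$ is multiplicative. If $\eta$ is constant, we say that the place has \emph{type $2$} when the associated form has two simple zeros, and \emph{type $3$} when it has a double zero.

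\begin{claim}\label{c2}
There is a place of type $1$, and there is a place of type $2$ or $3$. If $r=10$, all three types occur.
\end{claim}

The curve $T$ is defined over $\Q$. Composing the place with an element of $\Gal(\bar\Q/\Q)$ amounts to replacing $\eta$ by its image under that element. The group $\Gal(\bar\Q/\Q)$ acts on $H$ by raising to the powers coprime to $r$. So it can exchange any eigenline with the one of inverse character, and for $r=10$ it permutes the four eigenlines transitively. For $r=10$, the form $dx/y$ has a double zero and $x\,dx/y$ has two simple zeros. This proves Claim \ref{c2}.

\begin{claim}\label{c3}
There are $\gamma_0\in\ker\psi$ and a primitive root $\nu$ modulo $q$ such that $T_qB=M_1\oplus M_\nu$, where $\gamma_0$ acts as $1$ on $M_1$ and as $\nu$ on $M_\nu$. Both summands are free $\OO_\qq$-modules of rank one.
\end{claim}

Take a place of type $1$. The group $\langle a\rangle$ is constant over $R$, so $\psi$ is trivial on $I$ and $\pi$ extends to an \'etale covering over $R$. By (R4), $S$ has good ordinary reduction, and hence so does $B$. Thus $T_qB$ has an $\OO_\qq$-submodule of $\Z_q$-rank $N$ on which $I$ acts by the $q$-adic cyclotomic character, and $I$ acts trivially on the quotient. This character maps $I$ onto $\Z_q^\times$, so we may choose $\gamma_0\in I$ with image $\nu$. Since $1-\nu$ is a unit, $T_qB$ is the sum of the two eigenspaces of $\gamma_0$. This proves Claim \ref{c3}.

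\begin{claim}\label{c4}
At a place of type $n\in\{2,3\}$ the curve $\bar C$ is smooth, and $I$ acts on it through a finite cyclic group $\langle s\rangle$. On $\bar B=J\bar C$, conjugation by $s$ induces a generator of $\Gal(L/\Q)$. The element $u=s^N$ of $\End(\bar B)$ satisfies $u^2+1=0$ if $n=2$, and $u^2+u+1=0$ if $n=3$.
\end{claim}

We carry out the usual computation for a degenerating $\mu_q$-torsor; compare \cite{Ra}. Since $\eta$ is constant, we have $\langle a\rangle\cong\mu_q$ over $F_0$. So $S$ is given by $z^q=f$, where $f\in F_0(T)$, $\operatorname{div}f=qD$, and the class of $D$ generates $\eta$.

Let $O\in T(F)$ be a zero of whichever of $dx/y$ and $x\,dx/y$ reduces to the form associated with $\eta$, and let $\bar O$ be its reduction. Multiplying $f$ by a $q$-th power, we may assume that $D$ avoids the residue disc of $O$. By \eqref{point}, $f(O)$ is a $q$-th power in $F_0$, so we may also assume that $f(O)=1$. Then $f$ is a unit at $\bar O$ on the smooth model of $T$. In a local coordinate $t$ of this model along $O$, we have
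$$f=1+c_1t+c_2t^2+\cdots\in R[[t]].$$
The form $d\bar f/\bar f$ vanishes at $\bar O$ to order exactly $n-1$, and $n<q$. Hence $c_1,\ldots,c_{n-1}\in qR$ and $c_n$ is a unit.

Choose $\varpi$ with $\varpi^{n(q-1)}=-q$, and substitute $t=\varpi^qv$ and $z=1+\varpi^nw$. As $n(q-1)+q>nq$, we obtain
$$z^q-1\equiv\varpi^{nq}(w^q-w)\quad\text{and}\quad f-1\equiv\varpi^{nq}c_nv^n \pmod{\varpi^{nq+1}}.$$
So the preimage $U\subset S$ of the disc $|v|\leqslant1$ is an affinoid with smooth reduction
$$X:\quad w^q-w=\bar c_nv^n.$$
This curve has genus $(n-1)N$ and one point at infinity. An element $\gamma\in I$ acts on $X$ by
\begin{equation}\label{inertia}
(w,v)\mapsto(\xi^nw,\xi^qv),
\end{equation}
where $\xi$ is the reduction of $\gamma(\varpi)/\varpi$. Every $n(q-1)$-th root of unity occurs as $\xi$. Let $s$ correspond to a primitive one. Then $u=s^N$ corresponds to a root $\xi$ of order $2n$.

Suppose that $n=2$. Then $\bar O$ is not a Weierstrass point, so $U$ and $\iota(U)$ are disjoint and $U$ embeds in $C$. By (R2), $\bar C$ is the completion of $X$. By \eqref{inertia}, $u^2$ is the hyperelliptic involution $(w,v)\mapsto(w,-v)$. Hence $u^2=-1$ on $\bar B$.

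Suppose that $n=3$. Then $O$ is a Weierstrass point and $\iota$ preserves $U$. The involution $\iota$ induces $v\mapsto-v$ on the reduction of the disc. It also fixes the point $z=1$ above $O$, which is the only $F_0$-rational point of that fibre. So it acts on $X$ by $(w,v)\mapsto(-w,-v)$. This map has two fixed points on the completion of $X$, so the quotient has genus $N$. By (R2), this quotient is $\bar C$. By \eqref{inertia}, $u^3=\iota$ on $X$, and $u^2$ generates the group of the triple covering $(w,v)\mapsto w$ of the line. Hence $u^3=1$ and $1+u^2+u^4=0$ on $\bar B$, which gives $u^2+u+1=0$.

Finally, $I$ acts on $\langle a\rangle\cong\mu_q$ through all of $\F_q^\times$. By (R2), conjugation by $s$ therefore generates $\Gal(L/\Q)$. This proves Claim \ref{c4}, and shows that $\psi$ is surjective.

\s

{\bf Normalizing an endomorphism.} From now on we fix $k$ with $D_k\neq0$.

\begin{claim}\label{c5}
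$D_k$ contains a nonzero element $\varphi$ fixed by $\mathcal G$.
\end{claim}

We first show that the $\mathcal G$-module $B[\qq]$ is a sum of two characters. Let $x\in B[\qq]\subset JS$. Then $(a-1)^2x=0$, so $(a-1)x$ is fixed by $a$ and equals $\pi^*y$ for some $y\in JT$. Applying $\pi_*$ gives $qy=0$. We thus have a homomorphism
$$a-1:B[\qq]\to\pi^*(JT[q])\cong JT[q]/\eta.$$
If $x$ is in its kernel, then $x\in\pi^*JT$, so $x=\iota x=-x$ and therefore $x=0$. Moreover, for $\gamma\in\mathcal G$,
$$\gamma((a-1)x)=(a^{\psi(\gamma)}-1)\gamma(x)=\psi(\gamma)(a-1)\gamma(x).$$
So $B[\qq]\otimes\psi$ embeds in $JT[q]/\eta$, which is a sum of three characters. The assertion follows.

Let $\mathcal G_1=\psi^{-1}(\pm1)$. This group acts $\OO_\qq$-linearly on the free module $T_qB$ of rank two, through a representation $\rho$. By the above, the reduction of $\rho$ modulo $\qq$ is a sum $\theta_1\oplus\theta_2$ of characters with values in $\F_q^\times$.

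The group $\mathcal G_1$ also acts $L$-linearly on the line $D_k$, through a finite quotient. As $L$ is real, it acts by a character $\varepsilon:\mathcal G_1\to\{\pm1\}$. For nonzero $\varphi\in D_k$ and $\gamma\in\mathcal G_1$ we have $\rho(\gamma)=\varepsilon(\gamma)\varphi\rho(\gamma)\varphi^{-1}$, and hence
$$\tr\rho(\gamma)=\varepsilon(\gamma)\,\sigma_k(\tr\rho(\gamma)).$$
Suppose that $\varepsilon\neq1$. Since $\sigma_k$ is trivial modulo $\qq$, we get $\theta_1=-\theta_2$ on the coset $\varepsilon^{-1}(-1)$. This coset generates $\mathcal G_1$, so $(\theta_1/\theta_2)^2=1$. But Claim \ref{c3} shows that $\theta_1/\theta_2$ takes the value $\nu^{\pm1}$, of order $q-1>2$.

Therefore $\varepsilon=1$, and $\mathcal G/\mathcal G_1\cong\Gal(L/\Q)$ acts semilinearly on the $L$-line $D_k$. Hilbert's Theorem 90 provides a nonzero fixed vector. This proves Claim \ref{c5}.

\s

Let $\varphi$ be as in Claim \ref{c5}; we are free to multiply it by nonzero rational numbers. The elements $d=\varphi^\dagger\varphi$ and $\varphi^N$ lie in $L$ and are fixed by $\mathcal G$, so they are rational. Thus
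\begin{equation}\label{order}
d\in\Q_{>0}\qquad\text{and}\qquad\varphi^{2N}=(\varphi^N)^\dagger\varphi^N=d^N.
\end{equation}

\begin{claim}\label{c6}
Suppose that there is a place of type $n\in\{2,3\}$. Then $d$ or $d/n$ is a square in $\Q$. If $d=1$, then $\varphi$ preserves $T_\ell B$ for every prime $\ell\neq q$.
\end{claim}

We work in $\End^0(\bar B)$, with the notation of Claim \ref{c4}. The ring $\Z[u]$ is the ring of integers of the field $\Q(u)$, which is $\Q(\omega_4)$ or $\Q(\omega_3)$. The only prime that ramifies in it is $n$. The element $u$ commutes with $L$, so $L(u)$ is a field of degree $2\dim\bar B$. Such a field is its own centralizer in $\End^0(\bar B)$. The subfield of $L(u)$ fixed under conjugation by $s$ is $\Q(u)$.

The reduction $\bar\varphi$ commutes with $s$, because $I$ fixes $\varphi$. Choose $j$ such that $s^j$ induces $\sigma_k$ on $L$, and put $b=s^{-j}\bar\varphi$. Then $b$ commutes with $L$ and with $s$, and hence also with $u$. It follows that $b\in\Q(u)$.

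By \eqref{order} we have $b^{2N}=u^{-2j}d^N$. Hence $(b)^2=(d)$ as fractional ideals of $\Q(u)$. So every prime other than $n$ occurs in $d$ with even exponent. If $d=1$, then $b$ is a unit of $\Z[u]$, and $\bar\varphi=s^jb$ is an automorphism of $\bar B$. By (R2), $\varphi$ then preserves $T_\ell B$ for $\ell\neq q$. This proves Claim \ref{c6}.

\begin{claim}\label{c7}
$d$ is a square in $\Q$.
\end{claim}

If $r=10$, there are places of both types $2$ and $3$, and the assertion follows from Claim \ref{c6}. Let $r=6$ or $r=8$. Neither $2$ nor $3$ is a square in $L$, since only $q$ ramifies in $L$. By Claims \ref{c2} and \ref{c6}, it is enough to show that $d$ is a square in $L$.

We first find a prime at which the stable reduction $\bar T$ consists of two elliptic curves $E_1$ and $E_2$ that meet at one point and are exchanged by an element of $H$.

\s

{\bf Case $r=6$.} We reduce at a prime above $3$. The six branch points form two clusters, $\{1,\omega_3,\omega_3^2\}$ and $\{-1,-\omega_3,-\omega_3^2\}$, each consisting of three equidistant points. Each cluster gives an elliptic component, and $(x,y)\mapsto(-x,y)$ exchanges the two.

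\s

{\bf Case $r=8$.} We reduce at a prime above $2$. As $JT$ has CM, (R1) shows that $\bar T$ is smooth or is a union of two elliptic curves, and that it has an automorphism of order $8$. If $\bar T$ were smooth, its automorphism group modulo the hyperelliptic involution would embed in $\mathrm{PGL}_2(\bar\F_2)$, which has no element of order $4$. So $\bar T=E_1\cup E_2$. An automorphism preserving both components fixes the node, so its order divides $12$. The generator of $H$ therefore exchanges them.

\s

In both cases $JT[q]=E_1[q]\oplus E_2[q]$. Being $H$-stable, the line $\eta$ projects non-trivially to both summands. The residue characteristic is not $q$, so $\pi$ extends to an \'etale covering of stable models, which is connected over each $E_i$. Thus the dual graph of $\bar S$ has two vertices joined by $q$ edges, all of the same thickness.

The hyperelliptic involution preserves each $E_i$. Hence we may label the edges by $\F_q$ so that $a$ acts by $j\mapsto j+1$ and $\iota$ by $j\mapsto-j$, both preserving orientations. By (R3), $\End^0(B)$ acts on the space $V$ of $\iota$-invariant cycles. This is the space of even functions $\F_q\to\Q$ with sum zero, so it has dimension one over $L$.

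The permutation $j\mapsto kj$ induces an isometry $\kappa$ of $V$ with $\kappa x=\sigma_k(x)\kappa$ for all $x\in L$. So $\varphi$ acts on $V$ as $x\kappa$ for some $x\in L$. Taking adjoints, we get $d=\varphi\varphi^\dagger=x\kappa\kappa^{-1}x=x^2$. This proves Claim \ref{c7}.

\s

{\bf Conclusion.} By Claim \ref{c7} and \eqref{order}, we may assume that $\varphi^\dagger\varphi=1$ and $\varphi^{2N}=1$. By Claim \ref{c6}, $\varphi$ preserves $T_\ell B$ for all $\ell\neq q$.

Next, $\varphi$ commutes with the element $\gamma_0$ of Claim \ref{c3}, so it preserves $M_1\otimes\Q$ and $M_\nu\otimes\Q$. Being semilinear, it maps $M_1$ onto $\qq^iM_1$ for some integer $i$. The relation $\varphi^{2N}=1$ forces $i=0$. The same applies to $M_\nu$. So $\varphi$ preserves $T_qB$ as well.

Consequently $\varphi\in\End(B)$. As $\varphi^\dagger\varphi=1$, it is an automorphism of the principally polarized Jacobian of $C$. By Torelli's theorem, $\varphi=\pm f_*$ with $f\in\Aut(C)$. Since $\varphi\beta_1\varphi^{-1}=\beta_k$, Lemma \ref{lift} shows that $a$ and $a^k$ are conjugate in $\Aut(S)$.

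The normalizer of $\langle a\rangle$ in $\Aut(S)$ acts on $\langle a\rangle$ through a cyclic subgroup of $\F_q^\times$ containing $m$ and $k$. This cyclic group is a quotient of a subgroup of $\Aut(T)$. An automorphism of a surface of genus two has order at most $10$. So the order of the cyclic group is at most $10$, and it is a multiple of $r\geqslant6$. Hence it equals $r$, and $k\in\langle m\rangle$.

By \eqref{graded} and Claim \ref{c1}, we now have $\dim_\Q\End^0(B)\leqslant rN/2$. From $A^r\sim P\sim B^2$ we deduce that
$$\dim_\Q\End^0(A)=\frac{4}{r^2}\dim_\Q\End^0(B)\leqslant\frac{q-1}{r}=[K_r:\Q].$$
By Lemma \ref{hecke}, $\End(A)$ is the ring of integers of $K_r$. In particular $A$ is simple and does not have CM. It follows that $\Hom(JT,A)=0$ and
$$\End^0(JS)\cong\End^0(JT)\times M_r(K_r).$$

It remains to recall the structure of $JT$. For $r=10$ it has CM by $\Q(\omega_5)$. This field has no imaginary quadratic subfield, so $JT$ is simple. For $r=8$, the generator of $H$ acts on holomorphic forms with eigenvalues $\omega_8$ and $\omega_8^3$, and this CM type is induced from $\Q(\sqrt{-2})$. For $r=6$, the variety $JT$ is isogenous to the product of the quotients of $T$ by the two involutions $(x,y)\mapsto(-x,\pm y)$. Both are elliptic curves with CM by $\Q(\sqrt{-3})$.

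Theorem \ref{rigid} is proved.

\section{Proof of Theorem \ref{family}}\label{prooffamily}

Let $S\in\bar{\mathcal F}_g$. The surface $T=S/\langle a\rangle$ has genus two and an automorphism of order three, so it has an equation $y^2=x^6+tx^3+1$. The maps $(\omega_3x,y)$ and $(1/x,y/x^3)$ generate a dihedral group of order six, which acts irreducibly on the holomorphic forms. Hence $JT\sim E^2$ for an elliptic curve $E$. If $S$ is not exceptional, then $\End^0(A)$ is a field and $A$ is simple. Statement (1) now follows from \eqref{old}.

By \cite[Theorem 2]{IR}, the actions of $C_q\rtimes_6C_6$ that define $\bar{\mathcal F}_g$ form a single topological class. Let $Y$ be the corresponding component of the fixed locus of this group in the moduli space of curves of genus $g$ with level-three structure. Then $Y$ is a smooth geometrically connected curve over a number field. It is finite over the moduli space of curves, and it carries a family of curves with an action of the group, whose fibres are exactly the members of $\bar{\mathcal F}_g$.

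The varieties $A$ form an abelian scheme over $Y$. Let $A_y$ be its fibre at $y$, and let $A_{\rm gen}$ be its geometric generic fibre. For each $y$, Lemma \ref{hecke} and specialization give embeddings
$$K_6\subset\End^0(A_{\rm gen})\subset\End^0(A_y).$$
Choose $y$ corresponding to a surface in the last row of \eqref{list}. Then $A_y^6\sim P$, so Theorem \ref{rigid} gives $\End^0(A_y)=K_6$. Hence $\End^0(A_{\rm gen})=K_6$.

By Lemma \ref{hecke}, the member corresponding to $y$ is exceptional precisely when $\End^0(A_y)\neq K_6$. A complex point of $Y$ which is not algebraic is a geometric generic point. So every exceptional member is defined over a number field.

Finally, fix a prime $\ell$ and an integer $d'$. Cadoret and Tamagawa \cite[Theorem 1.1]{CT} proved the following for every abelian scheme over a curve $Y$ over a number field. For all but finitely many closed points $y$ of degree at most $d'$, the image of the Galois group of $y$ on the $\ell$-adic Tate module is open in the image of the arithmetic fundamental group of $Y$.

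For such a point $y$, every endomorphism of $A_y$ commutes with an open subgroup of the latter image. By Faltings' theorem over finitely generated fields \cite[Chapter VI]{FW}, it then lies in $\End(A_{\rm gen})\otimes\Q_\ell$. So $\End^0(A_y)=K_6$. A member defined over a field of degree at most $d$ comes from a point of $Y$ whose degree is bounded in terms of $d$ and $g$. This gives statement (2), and Theorem \ref{family} is proved.

\section{Proof of Theorem \ref{cm} and Corollary \ref{nocm}}\label{proofcm}

Let $X$ be a compact Riemann surface of genus at least two, regarded as an algebraic curve, and let $\tau\in\Aut(\CC)$. A \emph{$\tau$-automorphism} of $X$ is a map $\Psi=f^{-1}\circ\tau$ from $X(\CC)$ to itself, where $f:X\to X^\tau$ is an isomorphism. It acts on $JX$, and it acts $\tau$-semilinearly on the tangent space of $JX$. It also acts by conjugation on $\Aut(X)$ and on $\End^0(JX)$, where it commutes with $\dagger$.

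We say that $\Psi$ has \emph{ratio} $u\in\hat\Z^\times$ if it acts on the torsion of $JX$ as multiplication by $u$. It is classical that the Galois action on an abelian variety with CM contains many homotheties. Torelli's theorem transfers them to the curve.

\begin{claim}\label{c8}
Suppose that $JX$ has CM and that $\gamma\in\Aut(\CC)$ fixes $E^*(JX)$. Then, for some $\tau$ with $\chi(\tau)=\chi(\gamma)^2$, the curve $X$ has a $\tau$-automorphism of ratio $\chi(\gamma)$ or $-\chi(\gamma)$.
\end{claim}

Put $u=\chi(\gamma)$. Choose a finite id\`ele $s_0$ of $E^*=E^*(JX)$ whose Artin symbol is the restriction of $\gamma$. Then $N_{E^*/\Q}(s_0)\in u\,\Q_{>0}$. Let $\tau\in\Aut(\CC/E^*)$ extend the Artin symbol of $s=s_0\bar s_0$. Then $\chi(\tau)=u^2$, and \eqref{reflex} gives $N_\Phi(s)\in u\,\Q_{>0}$.

After multiplying $\alpha$ by a rational number, \eqref{main} reads $\tau(x)=\alpha(ux)$. So $\alpha$ maps each Tate module of $JX$ onto that of $JX^\tau$, and it is an isomorphism. For the Weil pairings of the canonical polarizations, written additively, we have
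$$u^2\langle\alpha x,\alpha y\rangle=\langle\tau x,\tau y\rangle=\chi(\tau)\langle x,y\rangle=u^2\langle x,y\rangle.$$
Thus $\alpha$ respects the polarizations. By Torelli's theorem, $\alpha=\pm f_*$ for an isomorphism $f:X\to X^\tau$, and $f^{-1}\circ\tau$ has ratio $\pm u$. This proves Claim \ref{c8}.

\s

Now let $\pi:S\to T$ be as in Theorem \ref{cm}, with group $\langle a\rangle$ of order $n>1$. Assume that $JS$ has CM. Then $JT$ and $P$ have CM too.

\begin{claim}\label{c9}
A $\tau$-automorphism of $T$ of ratio $u$ lifts to a $\tau$-automorphism of $S$, and every lift $\Psi$ satisfies $\Psi a\Psi^{-1}=a^u$.
\end{claim}

A $\tau$-automorphism comes from an automorphism of the scheme $T$, so it acts on the abelianized \'etale fundamental group of $T$. This group is naturally isomorphic to $\prod_\ell T_\ell JT$, so the action is multiplication by $u$. The covering is given by an epimorphism from this group onto $\langle a\rangle$. Multiplication by $u$ preserves its kernel and induces $a\mapsto a^u$ on the quotient. This proves Claim \ref{c9}.

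\s

The next two claims bound the reflex field of $JS$ from below and from above.

\begin{claim}\label{c10}
If $\gamma$ fixes $E^*(JS)$, then $\chi(\gamma)\equiv\pm1\bmod n$.
\end{claim}

By Claim \ref{c8}, $S$ has a $\tau$-automorphism $\Psi$ of ratio $u=\pm\chi(\gamma)$. The automorphisms $\Psi a\Psi^{-1}$ and $a$ of $S$ agree on the torsion of $JS$, so they are equal. Hence $\Psi$ descends to a $\tau$-automorphism of $T$. This has ratio $u$, because $\pi_*$ is surjective on torsion points. Claim \ref{c9} now gives $a=a^u$. This proves Claim \ref{c10}.

\begin{claim}\label{c11}
If $\gamma$ fixes $E^*(JT)$, then $\gamma^M$ fixes $E^*(JS)$.
\end{claim}

Let $Z$ be the centre of the centralizer of $a$ in $\End^0(P)$. Since $a^\dagger=a^{-1}$, this is a $\dagger$-stable commutative semisimple algebra. It contains $a$ and the centre of $\End^0(P)$. Let $\Sigma$ be the set of algebra homomorphisms $Z\to\CC$, and let $\mu(\sigma)$ be the multiplicity of $\sigma\in\Sigma$ in the tangent space of $P$.

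Each $\sigma\in\Sigma$ occurs in $H_1(P,\CC)$, inside the eigenspace of $a$ for the eigenvalue $\sigma(a)$. So the fibres of the map $\sigma\mapsto\sigma(a)$ have at most $2h-2$ elements. A permutation of $\Sigma$ that preserves each fibre therefore has order dividing $M$.

By Claim \ref{c8} for $T$, and by Claim \ref{c9}, there is a $\tau$-automorphism $\Psi$ of $S$ with
$$\Psi a\Psi^{-1}=a^u,\qquad u=\pm\chi(\gamma),\qquad\chi(\tau)=u^2.$$
Conjugation by $\Psi$ is an automorphism $\delta$ of $Z$, with $\delta(a)=a^u$. On the tangent space of $P$, the map $\Psi$ carries the eigenspace of $\sigma$ onto that of $\tau\sigma\delta^{-1}$. Thus
\begin{equation}\label{mult}
\mu(\tau\sigma\delta^{-1})=\mu(\sigma)\qquad\text{for all }\sigma\in\Sigma.
\end{equation}

The permutation $\sigma\mapsto\tau\sigma\delta^{-2}$ preserves each fibre. So does $\sigma\mapsto\gamma\sigma\delta^{-1}$ if $u=\chi(\gamma)$, and so does its composition with $\dagger$ if $u=-\chi(\gamma)$. We take $M$-th powers. As $M$ is even and $\dagger$ commutes with $\delta$, in either case we obtain
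$$\tau^M\sigma=\sigma\delta^{2M}\qquad\text{and}\qquad\gamma^M\sigma=\sigma\delta^M.$$
Hence $\gamma^M\sigma=\tau^M\sigma\delta^{-M}$, and \eqref{mult} gives $\mu(\gamma^M\sigma)=\mu(\sigma)$.

It follows that $\gamma^M$ fixes the trace $\sum_\sigma\mu(\sigma)\sigma(x)$ of every $x\in Z$ on the tangent space. So it fixes $E^*(P)$. It also fixes $E^*(JT)$, and hence the compositum $E^*(JS)$. This proves Claim \ref{c11}.

\s

By Claims \ref{c10} and \ref{c11}, we have $\chi(\gamma)^M\equiv\pm1\bmod n$ for every $\gamma$ fixing $E^*(JT)$. The classes of these $\chi(\gamma)$ form a subgroup of $(\Z/n\Z)^\times/\pm1$ of index
$$e=[E^*(JT)\cap\Q(\omega_n+\omega_n^{-1}):\Q].$$
The intersection is a real subfield of a CM field of degree at most $2^h$, so $e\leqslant2^{h-1}$. Therefore $u^{eM}\equiv\pm1\bmod n$ for every $u$ coprime to $n$.

If $\ell^j>2$ is a prime power dividing $n$, then $(\Z/\ell^j\Z)^\times/\pm1$ is cyclic of order $\ell^{j-1}(\ell-1)/2$, and this number must divide $eM$. So $n$ is bounded in terms of $h$. For $h=2$ the number $eM$ divides $4$. Then $\ell^j\in\{3,4,5,8,16\}$, and $n$ divides $240$.

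The group of an unramified abelian covering of $T$ is generated by $2h$ elements. If its exponent is $n$, then its order is at most $n^{2h}$, and there is an intermediate cyclic covering of $T$ of degree $n$. If the Jacobian of the abelian covering has CM, so does that of the cyclic one. Theorem \ref{cm} is proved.

\s

To deduce Corollary \ref{nocm}, let $a$ be an automorphism of order $q$ of a surface $S$ of genus $q+1$. Suppose that $a$ has $t$ fixed points and that $S/\langle a\rangle$ has genus $h$. The Riemann--Hurwitz formula reads
$$2q=q(2h-2)+t(q-1),$$
so $q$ divides $t$. If $t\geqslant q$, then $2\geqslant q-3$, which is false. Hence $t=0$ and $h=2$. Since $q$ does not divide $240$, Theorem \ref{cm} shows that $JS$ does not have CM.

\begin{rema}
The condition $q\geqslant7$ in Corollary \ref{nocm} is optimal. The Klein quartic, the curve $y^3=x^6-1$ and the Fermat quintic have genera $3$, $4$ and $6$, and have automorphisms of orders $2$, $3$ and $5$ respectively. All three are quotients of Fermat curves, so their Jacobians have CM.
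\end{rema}

\begin{thebibliography}{99}

\bibitem{AP}
{\sc A. Albano and G. P. Pirola,} {\em Dihedral monodromy and Xiao fibrations}, Ann. Mat. Pura Appl. {\bf 195} (2016), 1255--1268.

\bibitem{BJ}
{\sc M. Belolipetsky and G. A. Jones,} {\em Automorphism groups of Riemann surfaces of genus $p+1$, where $p$ is prime}, Glasg. Math. J. {\bf 47} (2005), 379--393.

\bibitem{BL}
{\sc Ch. Birkenhake and H. Lange,} {\em Complex Abelian Varieties}, 2nd edition, Springer, 2004.

\bibitem{BoL}
{\sc S. Bosch and W. L\"utkebohmert,} {\em Stable reduction and uniformization of abelian varieties I}, Math. Ann. {\bf 270} (1985), 349--379.

\bibitem{Boyer}
{\sc I. Boyer,} {\em Real multiplication curves by subfields of cyclotomic fields}, arXiv:1310.2582.

\bibitem{CT}
{\sc A. Cadoret and A. Tamagawa,} {\em A uniform open image theorem for $\ell$-adic representations, II}, Duke Math. J. {\bf 162} (2013), 2301--2344.

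\bibitem{CLR}
{\sc A. Carocca, H. Lange and R. E. Rodr\'iguez,} {\em Jacobians with complex multiplication}, Trans. Amer. Math. Soc. {\bf 363} (2011), 6159--6175.

\bibitem{Chen}
{\sc J. Chen,} {\em On the Coleman--Oort conjecture}, arXiv:2612.29287.

\bibitem{Co}
{\sc R. Coleman,} {\em Torsion points on curves}, Adv. Stud. Pure Math. {\bf 12} (1987), 235--247.

\bibitem{DM}
{\sc P. Deligne and D. Mumford,} {\em The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES {\bf 36} (1969), 75--109.

\bibitem{El}
{\sc J. S. Ellenberg,} {\em Endomorphism algebras of Jacobians}, Adv. Math. {\bf 162} (2001), 243--271.

\bibitem{FW}
{\sc G. Faltings, G. W\"ustholz et al.,} {\em Rational Points}, Vieweg, 1984.

\bibitem{SGA}
{\sc A. Grothendieck,} {\em Mod\`eles de N\'eron et monodromie}, SGA 7 I, Expos\'e IX, Lecture Notes in Math. {\bf 288}, Springer, 1972.

\bibitem{IJR}
{\sc M. Izquierdo, G. A. Jones and S. Reyes-Carocca,} {\em Groups of automorphisms of Riemann surfaces and maps of genus $p+1$ where $p$ is prime}, Ann. Fenn. Math. {\bf 46} (2021), 839--867.

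\bibitem{IR}
{\sc M. Izquierdo and S. Reyes-Carocca,} {\em A note on large automorphism groups of compact Riemann surfaces}, J. Algebra {\bf 547} (2020), 1--21.

\bibitem{MiJ}
{\sc J. S. Milne,} {\em Jacobian varieties}, in: Arithmetic Geometry, Springer, 1986, 167--212.

\bibitem{Mi}
{\sc J. S. Milne,} {\em The fundamental theorem of complex multiplication}, arXiv:0705.3446.

\bibitem{NOPS}
{\sc J. C. Naranjo, A. Ortega, G. P. Pirola and I. Spelta,} {\em Simplicity of some Jacobians with many automorphisms}, arXiv:2411.10134.

\bibitem{NOS}
{\sc J. C. Naranjo, A. Ortega and I. Spelta,} {\em Cyclic coverings of genus $2$ curves of Sophie Germain type}, arXiv:2306.02147.

\bibitem{Pa}
{\sc J. Paulhus,} {\em Decomposing Jacobians of curves with extra automorphisms}, Acta Arith. {\bf 132} (2008), 231--244.

\bibitem{Ra}
{\sc M. Raynaud,} {\em $p$-groupes et r\'eduction semi-stable des courbes}, in: The Grothendieck Festschrift III, Birkh\"auser, 1990, 179--197.

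\bibitem{Rib}
{\sc K. A. Ribet,} {\em Twists of modular forms and endomorphisms of abelian varieties}, Math. Ann. {\bf 253} (1980), 43--62.

\bibitem{Ries}
{\sc J. F. X. Ries,} {\em The Prym variety for a cyclic unramified cover of a hyperelliptic Riemann surface}, J. Reine Angew. Math. {\bf 340} (1983), 59--69.

\bibitem{Se}
{\sc J.-P. Serre,} {\em Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, in: Symposium Internacional de Topolog\'ia Algebraica, Mexico City, 1958, 24--53.

\bibitem{ST}
{\sc J.-P. Serre and J. Tate,} {\em Good reduction of abelian varieties}, Ann. of Math. {\bf 88} (1968), 492--517.

\bibitem{Su}
{\sc D. Subrao,} {\em The $p$-rank of Artin--Schreier curves}, Manuscripta Math. {\bf 16} (1975), 169--193.

\bibitem{Wo}
{\sc J. Wolfart,} {\em Triangle groups and Jacobians of CM type}, manuscript, Frankfurt, 2000.

\end{thebibliography}
\end{document}
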